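\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Sharp spherical codes with four, five or six distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spherical code is sharp if it has $k$ distances and is a $(2k-1)$-design. Sharp codes attain both the Levenshtein bound on cardinality and the universal lower bound on potential energy. We prove that in dimensions $n\ge3$ every sharp code with four, five or six distances is a tight design. For four distances this settles a folklore conjecture, recorded by Boyvalenkov and Safaei and verified by them by computer for $n\le 1000$. There are no $5$-distance $9$-designs, and the minimal vectors of the Leech lattice form the only $6$-distance $11$-design. The proofs analyze the $1/N$-quadrature rule of the code $p$-adically and use no computer calculations.
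\end{abstract}

\maketitle

\section{Introduction}

A few point configurations on spheres solve the packing problem and a large class of energy problems at the same time. The best known are the $E_8$ root system and the minimal vectors of the Leech lattice. In most known cases the reason is that the configuration has few distances and is a design of high strength. This article is concerned with the classification of such configurations.

A \emph{spherical code} is a finite subset $C$ of the unit sphere $\Sp^{n-1}\subset\R^n$. It is a \emph{$\tau$-design} if every polynomial of degree at most $\tau$ has the same mean on $C$ as on the sphere. Following Cohn and Kumar \cite{CK}, we call $C$ a \emph{sharp code with $k$ distances} if it is a $(2k-1)$-design and exactly $k$ inner products occur between its distinct points. Levenshtein \cite{Lev92,Lev98} proved that sharp codes are maximal, and Cohn and Kumar proved that they minimize
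\[ E(C;h)=\sum_{x,y\in C,\ x\ne y}h(\langle x,y\rangle) \]
for every absolutely monotone $h$. Boyvalenkov, Dragnev, Hardin, Saff and Stoyanova \cite{BDHSS} showed that for every $n$ and $N=|C|$ a single object, Levenshtein's $1/N$-quadrature rule, gives a lower bound for all these energies. For a sharp code the nodes of the rule are the inner products and the weights give the distance distribution. This identification is our starting point.

The \emph{tight} designs, which attain the cardinality bound of Delsarte, Goethals and Seidel \cite{DGS}, are sharp. Bannai and Damerell \cite{BD1,BD2} proved that for $n\ge3$ their strength is one of $1,2,3,4,5,7,11$. Sharp codes are harder to classify, because $N$ is no longer determined by $n$ and $k$, and for $k\le3$ there are sharp codes that are not tight. Each dimension $n\ge3$ contains only finitely many sharp codes (see \cite{BDL,MW} and \cite[Section 4.2]{BDHSS}). Boyvalenkov, Nozaki and Safaei \cite{BNS} proved that their inner products are rational, the icosahedron excepted. Boyvalenkov and Safaei \cite{BS4} recorded the folklore conjecture that every sharp code with four distances is a tight $7$-design. They derived the conditions $n\mid 12N$ and $n+1\mid 4N^2$ and used them to verify the conjecture by computer for $3\le n\le1000$.

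We prove this conjecture for all $n\ge3$, together with its analogues for five and six distances. The use of rationality and Newton polygons goes back to Bannai and Damerell. To handle the free parameter $N$ we add a $p$-adic inequality which comes from the integrality of the intersection numbers of the code.

In Section 2 we express the quadrature rule through one rational parameter $\sigma$ and derive that inequality (Lemma \ref{key}). Theorem \ref{main} in Section 3 treats four and six distances. Its proof controls the denominator of a number $T\in[0,1)$ which vanishes only for tight designs of odd strength. Theorem \ref{five} in Section 4 excludes five distances by an obstruction at the prime $2$. As an application, Corollary \ref{cor} describes the cases of equality in the Levenshtein and energy bounds of degrees $6$ to $11$. We do not treat $k\le3$ or $k\ge7$, nor the existence problem for tight $7$-designs.

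\section{Sharp codes and $1/N$-quadrature rules}

\subsection{Gegenbauer polynomials and tight designs}

Let $I(f)$ be the mean of $f$ on $[-1,1]$ with respect to the weight $(1-t^2)^{(n-3)/2}$. Let $P_j$ be the Gegenbauer polynomials for this weight, with $P_j(1)=1$, and let $\hat P_j$ be their monic multiples. Put $\pi_j=n(n+2)\cdots(n+2j-2)$. We shall use the standard formulas (see \cite[Chapter 4]{Sze})
\[ P_2=\frac{nt^2-1}{n-1},\qquad P_3=\frac{(n+2)t^3-3t}{n-1},\qquad I(\hat P_jP_j)=\frac{j!}{\pi_j}. \]
Set
\[ D(n,2k-1)=2\binom{n+k-2}{n-1},\qquad D(n,2k)=\binom{n+k-1}{n-1}+\binom{n+k-2}{n-1}. \]
The number $D(n,2k)$ is the dimension of the space of polynomial functions of degree at most $k$ on $\Sp^{n-1}$. A $\tau$-design with $D(n,\tau)$ points is called tight. We need the following known results.

\begin{theorem}\label{known}
Let $n\ge3$.
\begin{itemize}
\item[(a)] {\rm\cite{DGS}} A $\tau$-design has at least $D(n,\tau)$ points, and a code with $k$ distances has at most $D(n,2k)$ points.
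\item[(b)] {\rm\cite{BD2,BSl}} Up to isometry, the only tight $11$-design is the set of $196560$ normalized minimal vectors of the Leech lattice in $\R^{24}$.
\item[(c)] {\rm\cite{BNS}} The inner products of a sharp code with $k\ge4$ distances are rational.
\end{itemize}
\end{theorem}

\subsection{The quadrature rule of a sharp code}

From now on $n\ge3$, and $C\subset\Sp^{n-1}$ is a sharp code with $N$ points and inner products $\alpha_1,\dots,\alpha_k$, where $k\in\{4,5,6\}$. We call the $\alpha_i$ \emph{nodes}. Fix $x\in C$ and let $A_i$ be the number of $y\in C$ with $\langle x,y\rangle=\alpha_i$. The design property gives the $1/N$-quadrature rule
\begin{equation}\label{quad}
I(f)=\frac{f(1)}N+\sum_{i=1}^k\frac{A_i}{N}f(\alpha_i),\qquad \deg f\le 2k-1.
\end{equation}
In particular, the $A_i$ do not depend on $x$. Put
\begin{gather*}
F(t)=\prod_{i=1}^k(t-\alpha_i),\qquad \sigma=-\sum_{i=1}^k\alpha_i,\\
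\lambda=n+2k-4,\qquad \mu=\lambda-2,\qquad \Pi=\frac{n(n+1)\cdots(n+k-3)}{\pi_{k-1}}.
\end{gather*}
We write $e_j$ for the $j$-th elementary symmetric function, so that $e_j(1+\alpha)$ means $e_j(1+\alpha_1,\dots,1+\alpha_k)$. The next statement is Levenshtein's description of the nodes \cite{Lev92}, written in terms of $\sigma$.

\begin{proposition}\label{nodes}
We have $k/(\lambda+2)\le\sigma\le1$, and $\sigma=1$ if and only if $C$ is a tight $(2k-1)$-design. With $r=1/\sigma$ and $m=(n-1)r+\lambda+1$,
\begin{equation}\label{card}
N=\frac{m\,\Pi\,\pi_{k-1}}{(k-1)!}.
\end{equation}
Moreover, with $\omega_j=\binom kj\prod_{i=0}^{j-1}\frac{\lambda+1-2i}{\lambda+1-i}$,
\begin{equation}\label{taylor}
e_j(1+\alpha)=\omega_j\Big(1-\frac{j\sigma}k\Big),\qquad
e_j(1-\alpha)=\omega_j\Big(1+\frac{j\sigma(\lambda+1)}{k(\lambda+3-2j)}\Big).
\end{equation}
In particular,
\begin{equation}\label{minus}
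F(-1)=\pm(1-\sigma)(n-1)\Pi,\qquad F'(-1)=\pm\big(k-(k-1)\sigma\big)(n+k-2)\Pi.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{quad}, $I((1-t)Fg)=0$ whenever $\deg g\le k-2$. The same holds for $\hat P_k$ in place of $F$. Hence $F=\hat P_k+\sigma J$, where $J$ is the monic Jacobi polynomial of degree $k-1$ with parameters $(\frac{n-1}2,\frac{n-3}2)$. By the hypergeometric expansion \cite[(4.21.2)]{Sze}, the zeros $x_i$ of the Jacobi polynomial of degree $d$ with parameters $(a,b)$ satisfy
\[ e_j(1-x)=\binom dj\prod_{i=0}^{j-1}\frac{2(d+a-i)}{2d+a+b-i}, \]
and $e_j(1+x)$ is obtained by exchanging $a$ and $b$. Applied to $\hat P_k$ and $J$, this gives \eqref{taylor}. Since $\omega_k=(n-1)\Pi$ and $\omega_{k-1}=k(n+k-2)\Pi$, we get \eqref{minus} and $F(1)=(n-1+\sigma(\lambda+1))\Pi$.

Rule \eqref{quad} for $FP_{k-1}$ reads $\sigma(k-1)!/\pi_{k-1}=F(1)/N$. Thus $\sigma>0$ and \eqref{card} holds. The right-hand side of \eqref{card} is strictly decreasing in $\sigma$. It equals $D(n,2k-1)$ at $\sigma=1$ and $D(n,2k)$ at $\sigma=k/(\lambda+2)$. Theorem \ref{known}(a) completes the proof.
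\end{proof}

Put $\beta=(1-\sigma)/(n+k-2)$. Expanding $\hat P_k+\sigma J$ for $k=4,5,6$ gives, respectively,
\begin{align}
F&=t^4+\sigma t^3+\frac3\lambda\big[(\sigma-2)t^2-\sigma t+\beta\big],\label{F4}\\
F&=t^5+\sigma t^4+\frac2\lambda\big[(2\sigma-5)t^3-3\sigma t^2\big]+\frac3{\lambda\mu}\big[(5-4\sigma)t+\sigma\big],\label{F5}\\
F&=t^6+\sigma t^5+\frac5\lambda\big[(\sigma-3)t^4-2\sigma t^3\big]+\frac{15}{\lambda\mu}\big[(3-2\sigma)t^2+\sigma t-\beta\big].\label{F6}
\end{align}

\subsection{Integrality conditions}

For polynomials $f$ and $g$, define the polynomial $f*g$ by letting $(f*g)(\langle x,y\rangle)$ be the mean of $f(\langle x,z\rangle)g(\langle z,y\rangle)$ over $z\in\Sp^{n-1}$. If $\deg f+\deg g\le2k-1$, then
\begin{equation}\label{conv}
\sum_{z\in C}f(\langle x,z\rangle)\,g(\langle z,y\rangle)=N\,(f*g)(\langle x,y\rangle),\qquad x,y\in C.
\end{equation}
This is the identity by which the intersection numbers of $C$ are computed in \cite{DGS}.

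Let $\varphi_i(t)=\prod_{j\ne i}(t-\alpha_j)/(\alpha_i-\alpha_j)$. The three parts of the next lemma are known, from \cite{LRS,Noz}, \cite{DGS} and \cite{BDL} respectively. We include the short proofs.

\begin{lemma}\label{integ}
For each $i$ the following hold.
\begin{itemize}
\item[(a)] $\varphi_i(1)$ is an integer.
\item[(b)] $A_i\alpha_i$, $nA_i\alpha_i^2$ and $(n+2)A_i\alpha_i^3$ are integers.
\item[(c)] $A_i\alpha_i\prod_{j\ne i}(\alpha_i^2-\alpha_j^2)=-\prod_{j\ne i}(1-\alpha_j^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M_i$ be the $0$--$1$ matrix of the relation $\langle x,y\rangle=\alpha_i$ on $C$. Its rational eigenvalues are integers, and the nodes are rational by Theorem \ref{known}(c).

The matrix $(\varphi_i(\langle x,y\rangle))=M_i+\varphi_i(1)\,\mathrm{Id}$ has rank at most $D(n,2k-2)<N$. So $-\varphi_i(1)$ is an eigenvalue of $M_i$, which proves (a).

For $f=(1-t)\varphi_i/(1-\alpha_i)$ we have $(f(\langle x,y\rangle))=M_i$. The Funk--Hecke formula gives $f*P_j=I(fP_j)P_j$. By \eqref{conv} and \eqref{quad}, the number $NI(fP_j)=A_iP_j(\alpha_i)$ is an eigenvalue of $M_i$ for $j\le k-1$. The cases $j=1,2,3$ give (b).

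Part (c) is \eqref{quad} for the odd polynomial $t\prod_{j\ne i}(t^2-\alpha_j^2)$.
\end{proof}

For $f=\sum_{j<k}f_jt^j$ put
\[ U=\frac{\pi_{k-1}}{(k-1)!}\,f*f=\sum_{j<k}U_jt^j,\qquad\text{so that}\qquad N\,f*f=m\,\Pi\,U. \]
We need the nonconstant coefficients of $U$. If $i+j$ is odd, then $t^i*t^j=0$. Otherwise $t^i*t^j=W_{ij}(t)/\pi_{(i+j)/2}$, where $W_{ij}(t)$ is the expectation of $X^iY^j$ for standard normal variables $X,Y$ with correlation $t$. The $W_{i0}$ are constants, and
\begin{gather*}
W_{11}=t,\quad W_{31}=3t,\quad W_{51}=15t,\quad W_{22}=2t^2+1,\quad W_{42}=12t^2+3,\quad W_{33}=6t^3+9t,\\
W_{53}=60t^3+45t,\quad W_{44}=24t^4+72t^2+9,\quad W_{55}=120t^5+600t^3+225t.
\end{gather*}
Hence for each of the three values of $k$,
\begin{equation}\label{Utop}
\begin{gathered}
U_{k-1}=f_{k-1}^2,\qquad U_{k-2}=\frac{\lambda}{k-1}f_{k-2}^2,\\
U_{k-3}=\frac{(k-1)(k-2)}4f_{k-1}^2+\lambda f_{k-1}f_{k-3}+\frac{\lambda\mu}{(k-1)(k-2)}f_{k-3}^2.
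\end{gathered}
\end{equation}
The remaining nonconstant coefficient for $k=5$ is given by
\begin{equation}\label{U5}
24U_1=9\lambda f_3^2+\lambda\mu\big(6f_3f_1+(n+2)f_1^2\big),
\end{equation}
and those for $k=6$ by
\begin{equation}\label{U6}
\begin{aligned}
120U_2&=72\lambda f_4^2+24\lambda\mu f_4f_2+2\lambda\mu(n+4)f_2^2,\\
120U_1&=225f_5^2+90\lambda f_5f_3+\lambda\mu(30f_5f_1+9f_3^2)+\lambda\mu(n+4)\big(6f_3f_1+(n+2)f_1^2\big).
\end{aligned}
\end{equation}

\subsection{$p$-adic estimates}

Fix a prime $p$. From here on $v$ is the $p$-adic valuation on $\Q$ and $|x|=p^{-v(x)}$. The words \emph{integral} and \emph{unit} refer to $\Z_p$, as do \emph{even} and \emph{odd} when $p=2$. A bar denotes reduction modulo $p$.

A polynomial $G$ is \emph{primitive} if it is integral and $\bar G\ne0$. If its roots $x$ are rational, then by Gauss's lemma
\begin{equation}\label{gauss}
G=\text{unit}\cdot\prod_{|x|\le1}(t-x)\prod_{|x|>1}(1-t/x).
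\end{equation}
So $\bar G$ splits into linear factors over $\mathbb F_p$, and its degree is the number of integral roots. Also, all slopes of the Newton polygon of $G$ are integers.

For $f\in\Q[t]$ let $\|f\|$ be the maximum of $|f(t)|$ over $t\in\{1,\alpha_1,\dots,\alpha_k\}$.

\begin{lemma}\label{key}
Let $G=\gamma F$ be primitive and suppose that some node is integral. Let $\alpha$ be a node that minimizes $|1+\alpha|$. Put $f=G/(t-\alpha)$ and define $U$ as above. Then $f$ is integral, and
\begin{equation}\label{key1}
|m\Pi|\,\|U\|\le|G'(\alpha)|^2,
\end{equation}
\begin{equation}\label{key2}
|m|\,\|U\|\le|\gamma|\max(1,|\sigma|).
\end{equation}
\end{lemma}

\begin{proof}
The node $\alpha$ is integral, so $f$ is integral. Since $f=G'(\alpha)\varphi_i$ for some $i$, Lemma \ref{integ}(a) gives $\|f\|=|G'(\alpha)|$. By \eqref{conv} and the ultrametric inequality, $\|Nf*f\|\le\|f\|^2$. This is \eqref{key1}.

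Let $\eta_1\le\dots\le\eta_k$ be the numbers $|1+\alpha_j|$, and put $\Lambda=|\gamma|\eta_2\cdots\eta_k$. Then $|G'(\alpha)|\le\Lambda$. If $\eta_1<\eta_2$, then $\Lambda=|G'(-1)|\le1$, so $\Lambda^2\le|G'(-1)|$. If $\eta_1=\eta_2$, then
\[ \Lambda^2=|G(-1)|\cdot|\gamma|\eta_3\cdots\eta_k\le|G(-1)|, \]
because $|\gamma|\prod_j\max(1,\eta_j)=1$ by \eqref{gauss}. In both cases \eqref{minus} gives $\Lambda^2\le|\gamma\Pi|\max(1,|\sigma|)$, and \eqref{key2} follows.
\end{proof}

The coefficients of $f$ are found from those of $G$ by $f_{k-1}=G_k$ and $f_{j-1}=G_j+\alpha f_j$. Let $x$ be a node with $|x|>1$ and let $j\ge1$. We say that $U_jx^j$ \emph{dominates} if $|U_jx^j|>|U_ix^i|$ for all $i\ge1$, $i\ne j$. In that case
\[ \|U\|\ge|U(x)-U(1)|=|U_jx^j|. \]

At the prime $2$ we also use an elementary congruence.

\begin{lemma}\label{eight}
Let $u_1,\dots,u_k\in\Z_2$ be not all even, where $k\le7$. If $e_2(u)\equiv e_3(u)\equiv0\pmod4$, then exactly one $u_i$ is odd. In particular, $e_1(u)$ is odd.
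\end{lemma}

\begin{proof}
Suppose that $a$ of the $u_i$ are odd and $b$ of them are $2$ modulo $4$. Newton's identities give
\[ a+4b\equiv\sum u_i^2\equiv e_1^2\pmod 8,\qquad 2b\equiv\sum(u_i^3-u_i)\equiv e_1^3-e_1\pmod4. \]
By the second congruence, $b$ is odd exactly when $e_1\equiv2\pmod4$. The first then gives $a\equiv0$ or $1\pmod 8$.
\end{proof}

\section{Sharp codes with four or six distances}

In this section $k\in\{4,6\}$. Define
\begin{equation}\label{T}
T=(\lambda+1)\beta=1-\sigma+(k-1)\beta=2-\frac{\sigma m}{n+k-2}.
\end{equation}
The three expressions agree because $\lambda+1=(n+k-2)+(k-1)$. By Proposition \ref{nodes},
\begin{equation}\label{Trange}
0\le T\le\frac{\lambda+1}{\lambda+2}<1,
\end{equation}
and $T=0$ if and only if $C$ is a tight $(2k-1)$-design.

\subsection{The denominator of $T$}

\begin{lemma}\label{onenode}
For every prime $p$ some node is integral.
\end{lemma}

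\begin{proof}
Suppose not, and number the nodes so that $1<|\alpha_1|\le\dots\le|\alpha_k|$. Lemma \ref{integ}(c) gives
\[ |A_1\alpha_1|=\prod_{j\ne1}\frac{|\alpha_j|^2}{|\alpha_1^2-\alpha_j^2|}\ge1,\qquad |A_2\alpha_2|\ge\frac{|\alpha_1|^2}{|\alpha_2|^2}. \]
By Lemma \ref{integ}(b), the first inequality is an equality, $|n\alpha_1|\le1$, and $|(n+2)\alpha_1^2|\le1$. Thus $p\mid n$ and $p^2\mid n+2$. It follows that $p=2$, $v(n)=1$ and $|\alpha_1|=2$. The equality forces $|\alpha_j|\ge4$ for $j\ge2$, since two odd squares have an even difference.

Therefore $v(e_1(1/\alpha))=1$ and $v(e_2(1/\alpha))\ge3$. By \eqref{F4} and \eqref{F6}, $e_1(1/\alpha)=\sigma/\beta$, and the quotient $e_2(1/\alpha)/e_1(1/\alpha)$ equals $1-2r$ for $k=4$ and $2-3r$ for $k=6$. This quotient is divisible by $4$.

For $k=4$ we get $v(\sigma)=1$. Then $v(\sigma/\beta)=1+v(n+2)\ge3$, a contradiction.

For $k=6$ we get $v(\sigma)=-1$. As $v(\lambda)=1$, formula \eqref{F6} shows that $e_1(\alpha)$, $e_2(\alpha)$, $e_3(\alpha)$ have valuations $-1,-2,-1$. Let $|\alpha_6|=2^l$, where $l\ge2$. The numbers $2^l\alpha_i$ contradict Lemma \ref{eight}.
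\end{proof}

Substituting an integral node in $\lambda F$ for $k=4$, and in $\lambda\mu F$ for $k=6$, we obtain
\begin{equation}\label{beta}
|3\beta|\le\max(1,|\sigma|)\quad(k=4),\qquad |15\beta|\le\max(1,|\sigma|)\quad(k=6).
\end{equation}
This controls $T$ at the primes where $\sigma$ is integral. The next statement deals with the other primes.

\begin{proposition}\label{poles}
Suppose that $v(\sigma)<0$. Then $v(2-T)\ge1$. If $k=6$ and $p\ne3$, then $v(2-T)\ge3$.
\end{proposition}

\begin{proof}
Let $a=v(r)>0$. For $k=4$ and $k=6$, respectively,
\begin{align*}
rF&=rt^4+t^3+\frac3\lambda\Big[(1-2r)t^2-t-\frac{1-r}{n+2}\Big],\\
rF&=rt^6+t^5+\frac5\lambda\big[(1-3r)t^4-2t^3\big]+\frac{15}{\lambda\mu}\Big[(3r-2)t^2+t+\frac{1-r}{n+4}\Big].
\end{align*}
By \eqref{beta}, $v(n+2)\le v(3)$ if $k=4$, and $v(n+4)\le v(15)$ if $k=6$. In particular, $n$ is odd if $p=2$. So $p$ divides at most one of $\lambda,n+2$ if $k=4$, and at most one of $\lambda,\mu,n+4$ if $k=6$. Hence the three cases below cover all possibilities. In each case $f$ and $U$ are as in Lemma \ref{key}, and the $U_j$ are read from \eqref{Utop} and \eqref{U6}. Note that $m\equiv\lambda+1\pmod p$.

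\smallskip
\emph{Case 1: $rF$ is integral.} Take $G=rF$. There is exactly one nonintegral node $x$, and $|x|=p^a$. We have $f_{k-1}=r$ and $f_{k-2}$ is a unit. Thus
\[ |U_{k-1}x^{k-1}|=|x|^{k-3},\qquad |U_{k-2}|=|\lambda/(k-1)|\ge1. \]
If $p$ is odd, then $|U_j|\le|\lambda/(k-1)|$ for $1\le j\le k-3$. (For $k=6$ and $p=3$ this uses $3\mid\lambda\mu(n+4)$.) If $p=2$, then $\bar G=(t+1)^{k-1}$ and $\bar f=t^{k-2}+1$. In this case $U_1$ is integral for $k=4$, while for $k=6$ the numbers $U_3$, $U_2$ and $2U_1$ are integral. So $U_{k-2}x^{k-2}$ dominates for every $p$, and \eqref{key2} gives
\[ v(m)\ge(k-2)a+v(k-1)-v(\lambda)>0. \]
Hence $p\mid\lambda+1$ and $v(\lambda)=0$. If $p$ divides $n+k-2=(\lambda+1)-(k-1)$, then it divides $k-1$. As $v(n+k-2)\le1$, we have $v(n+k-2)\le v(k-1)$. The last expression in \eqref{T} now gives $v(2-T)\ge(k-3)a$, as required.

\smallskip
\emph{Case 2: $p$ is odd and $c=\lambda/(k-1)$ satisfies $|c|<1$.} We show that this cannot occur. The polynomial $G=crF$ is primitive and $\deg\bar G=k-2$. If $k=6$ and $p=3$, then $\bar G=t^3(t+1)$ while $v(G(0))=1$, contrary to \eqref{gauss}. So we may assume that $p\ge5$ when $k=6$.

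Of the two nonintegral nodes, let $x$ be one of smaller absolute value. By \eqref{gauss}, the two top coefficients $cr$ and $c$ of $G$ satisfy $|crx^2|\le1$ and $|cx|\le1$. We have $f_{k-1}=cr$, $|f_{k-2}|=|c|$ and $|f_{k-3}|=1$. Therefore
\[ |U_{k-1}|=|cr|^2,\quad |U_{k-2}|=|c|^3,\quad |U_{k-3}|=|c|,\quad |U_j|\le|c|\ \ (1\le j<k-3). \]
So $U_{k-3}x^{k-3}$ dominates, and \eqref{key2} gives $|m|\,|x|^{k-3}\le1$. This contradicts $m\equiv1\pmod p$.

\smallskip
\emph{Case 3: $k=6$, $p$ is odd and $v(\mu)>v(15)$.} Put $c=\lambda\mu/15$ and
\[ G=crF=c(rt^6+t^5)+\frac\mu3\big[(1-3r)t^4-2t^3\big]+(3r-2)t^2+t+\frac{1-r}{n+4}. \]
Here $|\mu/3|\le|c|<1$, so $G$ is primitive and four nodes are nonintegral.

Let $p=3$. Then $\bar G=(t-1)^2$, so $9$ divides
\[ G(1)=c\,m\Pi=\frac{(n+1)(n+3)}{15(n+4)}\,m. \]
Since $9\mid n+6$, this gives $v(m)\ge2$. From $m=(n-1)r+\mu+3$ we get $a=1$, and so $v(2-T)\ge1$ by \eqref{T}.

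It remains to exclude $p\ge5$. Now $f_5=cr$, $|f_4|=|c|$, $|f_3|,|f_2|\le|c|$ and $|f_1|=1$. Hence
\[ |U_5|=|cr|^2,\qquad |U_4|=|c^2/5|,\qquad |U_3|,|U_2|\le|U_4|,\qquad |U_1|=|c|. \]
Let $x$ be any nonintegral node. From $G(x)=0$ we get $|crx^6|\le\max(|cx^5|,|x^2|)$. It follows that $|U_5x^5|$, $|U_3x^3|$ and $|U_2x^2|$ are all smaller than $\max(|U_4x^4|,|U_1x|)$. On the other hand $m\equiv3\pmod p$, so \eqref{key2} gives $|U(x)-U(1)|\le|c|<|U_1x|$. The terms $U_4x^4$ and $U_1x$ must therefore cancel to first order:
\[ U_4x^3/U_1\equiv-1\pmod p. \]
Consequently the four nonintegral nodes are $x\xi_1,\dots,x\xi_4$, where the $\xi_j$ are units with $\bar\xi_j^{\,3}=1$ and $\xi_1=1$.

By \eqref{gauss}, $G(xt)/x^2$ is integral and reduces to a nonzero multiple of $t^2\prod_j(1-t/\bar\xi_j)$. In particular $|cx^3|\le1$, so its coefficients of $t^3$ and $t^4$ vanish modulo $p$. Thus
\[ \prod_{j=1}^4(1-t/\bar\xi_j)=1+b_3t^3+b_4t^4,\qquad b_4\ne0. \]
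Setting $t=\bar\xi_j$ gives $1+b_3+b_4\bar\xi_j=0$, so the $\bar\xi_j$ are all equal. The product is then $(1-t)^4$, whose linear term is not zero. This is a contradiction.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $n\ge3$ and let $C\subset\Sp^{n-1}$ be a spherical code with $N$ points.
\begin{itemize}
\item[(a)] If $C$ is a $7$-design with four distances, then it is tight, that is, $N=2\binom{n+2}3$.
\item[(b)] If $C$ is an $11$-design with six distances, then $n=24$ and $C$ is isometric to the set of normalized minimal vectors of the Leech lattice.
\end{itemize}
\end{theorem}

\begin{remark}
Part (a) is the conjecture of \cite{BS4}. Tight $7$-designs with $n\ge3$ can exist only in dimensions $n=3d^2-4$. They are known for $n=8$ and $n=23$, and further dimensions are excluded in \cite{BMV,NV}. By part (a), these restrictions apply to all $4$-distance $7$-designs.
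\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
(a) At a prime where $\sigma$ is integral, $T=1-\sigma+3\beta$ is integral by \eqref{beta}. At every other prime, $T$ is integral by Proposition \ref{poles}. So $T\in\Z$, and \eqref{Trange} gives $T=0$.

(b) The same argument shows that $3T=3(1-\sigma)+15\beta$ is an integer. Suppose that $T\ne0$. Then $2-T$ is $5/3$ or $4/3$. These numbers have negative valuation at $3$ and valuation at most $2$ at every other prime. By Proposition \ref{poles}, $\sigma$ is integral at every prime. As $0<\sigma\le1$, we get $\sigma=1$, which contradicts $T\ne0$. Hence $C$ is a tight $11$-design, and Theorem \ref{known}(b) applies.
\end{proof}

\subsection{Discussion and examples}

\begin{example}
The first parameter set that passes the divisibility tests of \cite{BS4} is $(n,N)=(7,196)$. Here $\sigma=2/3$, $\beta=1/27$ and $T=4/9$. Inequality \eqref{beta} fails at $p=3$.
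\end{example}

\begin{example}
The hypothesis $n\ge3$ is needed for the rationality of the nodes. The regular $9$-gon is a $7$-design with four distances, and it has $T=7/8$. The analogue of Theorem \ref{main} for three distances is false: the sharp code with $(n,N)=(22,891)$ has nodes $-1/2,-1/8,1/4$, so $\sigma=3/8$.
\end{example}

\section{Nonexistence of sharp codes with five distances}

For odd $k$ the constant term of $F$ has no factor $1-\sigma$, and the argument of Section 3 does not apply. For $k=5$ the prime $2$ alone gives a contradiction.

\begin{theorem}\label{five}
For $n\ge3$ there is no $9$-design on $\Sp^{n-1}$ with five distances.
\end{theorem}

The proof occupies the next two subsections. In them $k=5$, $p=2$, $\lambda=n+6$, $\mu=n+4$, and
\[ m=(n-1)r+n+7,\qquad \Pi=\frac{n+1}{\lambda\mu},\qquad N=\frac{n(n+1)(n+2)}{24}\,m. \]

\subsection{Even dimensions}

\emph{Case 1: $n\equiv2\pmod4$.} Put $\mu'=\mu/2$, which is odd, and $\varepsilon=\lambda\mu/48$. By \eqref{F5} the nodes are nonzero, and the numbers $1/(2\alpha_i)$ are the roots of $g=g_1+\frac r2g_2$, where
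\[ g_1=u^5-2u^4-\mu'u^3+\frac{\mu'}3u^2+\varepsilon u,\qquad g_2=5u^4-\frac{5\mu'}3u^2+\varepsilon. \]
If $v(\lambda)=2$, then $v(\varepsilon)=-1$. The Newton polygon of $g$ then has a side of slope $1/4$, between degrees $1$ and $5$ if $v(r)\ge1$, and between degrees $0$ and $4$ if $v(r)\le0$. This is impossible.

So $8\mid\lambda$. Then $\varepsilon$ is integral and $v(N)=v(m)$, whence $v(r)\ge0$. We have
\[ \bar g=u^5+u^3+u^2+\bar\varepsilon u\quad\text{if }v(r)\ge2,\qquad
\bar g=u^5+u^4+u^3+\bar\varepsilon(u+1)\quad\text{if }v(r)=1. \]
None of these polynomials has the form $u^i(u+1)^{5-i}$. Thus $r$ is odd, and $2\sigma g=g_2+2\sigma g_1$ reduces to $u^4+u^2+\bar\varepsilon$. This splits only if $\bar\varepsilon=0$. Then $g$ has two even and two odd roots, and \eqref{gauss} gives $4\mid\varepsilon$. Since $\mu'\equiv-1\pmod4$, for odd $u$ we have $g_2(u)\equiv5+5/3\equiv0\pmod4$, while $g_1(u)$ is odd. So $g$ has no odd root, a contradiction.

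\smallskip
\emph{Case 2: $4\mid n$.} Here $v(\lambda)=1$ and $v(\mu)\ge2$, and \eqref{F5} gives
\[ e_2(\alpha)=\frac{4\sigma-10}\lambda,\quad e_3(\alpha)=\frac{6\sigma}\lambda,\quad e_4(\alpha)=\frac{3(5-4\sigma)}{\lambda\mu},\quad e_5(\alpha)=-\frac{3\sigma}{\lambda\mu}. \]
The last two numbers are not both integral, so $\max|\alpha_i|=2^a$ with $a\ge1$. Since $2^a\sigma$ is integral, Lemma \ref{eight} applies to the $2^a\alpha_i$. Hence exactly one node $x$ has $|x|=2^a$, and $|\sigma|=|x|$.

The product $e_5(\alpha)/x$ of the other four nodes is nonintegral. Their largest absolute value is therefore $2^l$ with $1\le l<a$. Multiply them by $2^l$ to get $u_1,\dots,u_4$, and put $\delta=1/(2^lx)$, which is even. Then
\[ e_1(u)+\delta e_2(u)=\frac{2^le_2(\alpha)}x\equiv0,\qquad e_2(u)+\delta e_3(u)=\frac{4^le_3(\alpha)}x\equiv0\pmod4. \]
So $e_2(u)$ is even and $4\mid e_1(u)$. As some $u_i$ is odd, all four are odd. Then $e_3(u)$ is even, and so $4\mid e_2(u)$. This gives $\sum u_i^2\equiv0\pmod8$, which is false for four odd numbers.

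\subsection{Odd dimensions}

Write $n=2w-1$ and $z=(n+7)\sigma$. Put
\[ c_i=\frac{1+\alpha_i}2,\qquad d_i=1-\alpha_i,\qquad S_j=e_j(c),\qquad H_j=e_j(d). \]
Let $\sim$ denote equality up to a unit factor. Since $\lambda$ and $\mu$ are odd, \eqref{taylor} gives
\begin{align*}
S_1&=(5-\sigma)/2, & H_1&=5+\sigma,\\
S_2&\sim(5-2\sigma)(w+2), & H_2&\sim10(n+5)+4z,\\
S_3&\sim(5-3\sigma)(w+1)/2, & H_3&\sim10(n+3)+6z,\\
S_4&\sim(5-4\sigma)w(w+1)/4, & H_4&\sim(n+3)\big(5(n+1)+4z\big),\\
S_5&\sim(1-\sigma)w(w-1)/8, & H_5&\sim(n+1)(n-1+z).
\end{align*}
Note that $n-1+z=\sigma m$.

\smallskip
\emph{Case 3: $v(\sigma)=-a<0$.} The polynomial $G=rF$ is primitive, and there is exactly one nonintegral node $x$, with $|x|=2^a$. In Lemma \ref{key}, $f_4=r$ and $f_3$ is odd. By \eqref{Utop} and \eqref{U5},
\[ |U_4|=|x|^{-2},\qquad|U_3|=4,\qquad|U_2|\le4,\qquad|U_1|\le8. \]
So $U_3x^3$ dominates, and \eqref{key2} gives $v(m)\ge3a+2$. From $m=(n-1)(1+r)+8$ we get $v(n-1)=3$. From $v(n-1+z)\ge2a+2$ we then get $v(z)=3$. Therefore
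\[ v(H_1)=-a,\quad v(H_2)=2,\quad v(H_3)=v(H_4)=3,\quad v(H_5)\ge2a+3. \]
By the Newton polygon, one $d_i$ has valuation $-a$, exactly three have valuation $l=1+a/3$, and the last has larger valuation. A sum of three numbers of valuation $l$ has valuation $l$. Hence $v(H_2)=l-a<2$, a contradiction.

\smallskip
\emph{Case 4: $\sigma$ is even.} Now $F$ is integral and $\bar F=t(t+1)^4$. So one node $x$ is even and four are odd, and the polynomial $2\prod(t+c_i)$ is primitive.

Suppose that $w$ is odd. The integrality of $2S_5$ gives $w\equiv1\pmod 4$. Then $2\prod(t+c_i)$ reduces to $t^4+t$ or $t^4+t+1$, and neither of these splits.

So $n\equiv3\pmod4$, and hence $v(m)\le0$. Lemma \ref{key} with $G=F$ gives $\|U\|\le1$. Here $\bar f=t(t+1)^3$, so $f_1,\dots,f_4$ are odd. Since $\lambda\equiv n+2\equiv1$ and $\mu\equiv3\pmod4$, formulas \eqref{Utop} and \eqref{U5} give
\[ 24U_4\equiv0,\qquad 24U_3\equiv24U_2\equiv24U_1\equiv2\pmod4. \]
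Thus $24(U(1)-U(x))\equiv2\pmod4$, which contradicts $\|U\|\le1$.

\smallskip
In the remaining cases $\sigma$ is odd. Then $F$ is integral and $\bar F=(t+1)^5$, so all $c_i$ are integral. The formula for $S_4$ shows that $w\equiv0$ or $3\pmod4$. Let $q$ be the number of odd $c_i$, so that $S_j\equiv\binom qj\pmod2$. We shall use the following observation twice.
\begin{itemize}
\item[$(*)$] If $q<5$ and $v(S_4)=v(S_5)<\infty$, then the largest value of $v(c_i)$ is attained an even number of times.
\end{itemize}
Indeed, otherwise $S_4/S_5=\sum1/c_i$ would have negative valuation.

\smallskip
\emph{Case 5: $\sigma$ is odd and $w\equiv3\pmod4$.} Let $b=v(w+1)\ge2$. Since $S_2$ is odd and $S_3$ is even, $q=2$. So $S_1$ is even and $\sigma\equiv1\pmod4$. We have $v(n+1)=1$, $v(n+3)=b+1$ and $v(n+7)=2$. Therefore
\[ v(S_3)=b,\qquad v(S_4)=b-2,\qquad v(H_4)=b+2. \]
Three of the $d_i$ have valuation $1$, and two are divisible by $4$. These two have different valuations, because $\varphi_i(1)=\prod_{j\ne i}d_j/(d_j-d_i)$ is an integer. So $H_4/H_5=\sum1/d_i$ has valuation at most $-3$. It follows that
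\[ n-1+z=2(n+3)-(n+7)(1-\sigma) \]
has valuation at least $b+4$. This forces $v(1-\sigma)=b$, and hence $v(S_5)=b-2$. By $(*)$, the $c_i$ have valuations $0,0,j,l,l$ with $0<j<l$. Then $b=v(S_3)=j$ and $b-2=v(S_5)=j+2l$, a contradiction.

\smallskip
\emph{Case 6: $\sigma$ is odd and $4\mid w$.} Here $v(S_2)=1$, so $q\in\{1,4,5\}$. Then $S_3$ is even, which gives $\sigma\equiv3\pmod4$. So $S_1$ is odd and $q\in\{1,5\}$. Also $v(S_4)=v(S_5)=v(w)-2$.

Suppose first that $q=5$. Then $v(n+1)=3$, $v(n+3)=v(n+7)=1$, and $l=\min v(d_i)\ge2$. With $X=(5+\sigma)(n+7)$ and $Y=n+9$, the formulas above become
\[ H_1\sim X/2,\quad H_2\sim4X-10Y,\quad H_3\sim6X-20Y,\quad H_4\sim2(4X-15Y),\quad H_5\sim8(X-4Y). \]
Since $v(H_4)\ge4l$ and $v(H_5)\ge5l$, both $4X-15Y$ and $X-4Y$ are divisible by $2^{4l-1}$. So are $X$ and $Y$. Thus $v(H_1)\ge4l-2$ and $v(H_2),v(H_3)\ge4l$. The numbers $2^{-l}d_i$ contradict Lemma \ref{eight}.

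Suppose finally that $q=1$. Since $v(S_2)=1$, an odd number of the $c_i$ have valuation $1$. Together with $(*)$, this shows that the valuations of the $c_i$ are
\[ 0,\ 1,\ j,\ l,\ l\qquad\text{with } 1<j<l. \]
Hence $v(\Pi)=v(S_5)+3=4+j+2l$. Also $8\mid S_3$, so $\sigma\equiv7\pmod{16}$. Then $\sigma m\equiv-2+6\sigma\equiv8\pmod{16}$, and $v(m)=3$.

Apply Lemma \ref{key} with $G=F$. The two $c_i$ of valuation $l$ are congruent modulo $2^{l+1}$, so
\[ v(F'(\alpha))\ge4+\big(0+1+j+(l+1)\big)=6+j+l. \]
By \eqref{key1}, $v(U(y))\ge5+j$ at every node $y$. The four roots $y$ of $f$ correspond to $c_i$ of distinct valuations $0,1,j,l$, so they satisfy $v(f'(y))\le4+j$. Both $U$ and $f$ are monic quartics. Lagrange interpolation at the roots of $f$ expresses the coefficient of $t^3$ in $U-f$ as
\[ \frac\lambda4f_3^2-f_3=\sum_{f(y)=0}\frac{U(y)}{f'(y)}. \]
The right-hand side is even. But $f_3=\sigma+\alpha\equiv2\pmod4$, so the left-hand side is odd. This contradiction completes the proof of Theorem \ref{five}. \qed

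\subsection{Equality in the universal bounds}

Given $n$ and $N$, define $\tau$ by $D(n,\tau)<N\le D(n,\tau+1)$ and put $k=\lceil(\tau+1)/2\rceil$. Levenshtein's $1/N$-quadrature rule is exact in degrees up to $\tau$. It has nodes $\alpha_1<\dots<\alpha_k=s$ and positive weights $\rho_i$, and $\alpha_1=-1$ if $\tau$ is even. A code with maximal inner product at most $s$ has at most $L_\tau(n,s)=N$ points, and in case of equality it is a $\tau$-design whose inner products are nodes \cite{Lev92,Lev98}.

By \cite[Theorem 3.1]{BDHSS}, every code $C$ with $N$ points satisfies
\begin{equation}\label{ULB}
E(C;h)\ge N^2\sum_{i=1}^k\rho_ih(\alpha_i)
\end{equation}
for all absolutely monotone $h$. The bound comes from a Hermite interpolant of $h$ at the nodes. If all derivatives of $h$ are positive, this interpolant is strictly smaller than $h$ away from the nodes.

\begin{corollary}\label{cor}
Let $n\ge3$ and $D(n,6)<N\le D(n,12)$. Suppose that a code $C\subset\Sp^{n-1}$ with $N$ points attains the Levenshtein bound, or attains \eqref{ULB} for one strictly absolutely monotone $h$. Then $C$ is a tight $7$-design or is isometric to the set of normalized minimal vectors of the Leech lattice.
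\end{corollary}

\begin{proof}
Equality in \eqref{ULB} forces all inner products of $C$ to be nodes. So in both cases $C$ attains the Levenshtein bound and is a $\tau$-design, where $6\le\tau\le11$. Since $\tau\ge k-1$, a rule with these nodes that is exact in degrees up to $\tau$ has uniquely determined weights. Hence each point of $C$ has inner product $\alpha_i$ with exactly $N\rho_i>0$ other points. If $\tau$ is even, $C$ is therefore antipodal, and so it is a $(\tau+1)$-design. Thus $C$ is sharp with $k\in\{4,5,6\}$ distances, and Theorems \ref{main} and \ref{five} apply.
\end{proof}

\end{document}
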